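\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{fact}
\declaretheorem[sibling=theorem,style=definition]{definition}
\newcommand{\pAC}{\mathrm{para\text{-}AC}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\est}{\operatorname{est}}

\title{Fast Parallel First-Order Model Checking\\ on Monadically Dependent Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannach, Stockhusen, and Tantau showed that first-order model checking on
structures of bounded degree can be done by circuits of fixed-parameter size
whose depth depends only on the parameters. We extend this from bounded degree
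to \emph{every monadically dependent class} of binary structures, and thus to
all nowhere dense classes and all classes of bounded twin-width. For a sentence
$\phi$ of length $k$, our circuits have depth $k^{O(k)}$ and size
$f(\phi)\cdot n^c$, where $c$ is an absolute constant. In this generality only
a sequential algorithm was known, and already for classes of bounded expansion
the best known circuits had logarithmic depth. For hereditary classes of graphs
with vertex colors the result cannot be extended: on every such class that is
not monadically dependent, circuits of this kind provably do not exist.
\end{abstract}

\section{Introduction}

Every first-order sentence can be evaluated in constant parallel time: assign a
processor to each tuple of elements and resolve one quantifier after another.
This takes $n^k$ processors for $k$ quantifiers. Fixed-parameter algorithms for
model checking remove $k$ from the exponent on well-behaved classes of inputs,
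but they usually do so by building a decomposition of the input and working
through it piece by piece, so the constant parallel time is lost. One would
like to know on which classes both are possible at once, that is, work
$f(\phi)\cdot n^c$ and time independent of~$n$. The meta-theorem of Bannach,
Stockhusen, and Tantau~\cite{BST} says that bounded degree suffices:
first-order model checking, parameterized by the sentence and the degree, lies
in the class $\pAC^{0\uparrow}$.

\subparagraph*{Our Contributions.}
We replace bounded degree in this meta-theorem by \emph{monadic dependence},
which only asks that no fixed formula encodes all graphs in colored members of
the class. For each sentence $\phi$ of length $k$ we construct one family of
circuits of depth $k^{O(k)}$ and size $k^{O(k)}n^c$. The circuits may decline
to answer, but they never err, and on each monadically dependent class they
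answer on all sufficiently large inputs (Theorem~\ref{thm:main}). Treating the
small inputs by brute force gives size $f(\phi)\cdot n^c$. The function $f$
depends on the class. It is computable under an effectiveness condition, which
we verify for bounded degree and for effectively bounded expansion
(Corollary~\ref{cor:para}).

Together with known lower bounds this answers the above question for hereditary
classes of graphs with vertex colors, without any complexity-theoretic
assumption. Circuits of bounded depth and fixed polynomial size exist for all
sentences if, and only if, the class is monadically dependent. Equivalently,
these are the classes on which, given built-in arithmetic, a fixed number of
variables suffices to express every first-order property
(Theorem~\ref{thm:dichotomy}).

The proof uses three tools. The first is a derandomized sampling procedure of
bounded depth. The second is an almost linear bound on the number of
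first-order types over a set of parameters. The third, which is the core of the
paper, assigns to each element a short list of candidates such that every
quantifier only has to inspect the lists of the elements chosen before it.
These lists are computed one quantifier at a time, from the innermost outwards.

\subparagraph*{Related Work.}
Sequentially, model checking is fixed-parameter tractable on nowhere dense
classes~\cite{GKS}, on monadically stable classes~\cite{DEMMPT}, and, by a
recent theorem of Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT26}, on all
monadically dependent classes. Their algorithm runs in time
$f(\phi,\varepsilon)\cdot n^{3+\varepsilon}$, where $f$ need not be computable.
It performs dynamic programming along a construction sequence of small
merge-width, supplied by~\cite{DMPT}, one operation at a time. We do not improve
the exponent of this algorithm. We also do not use it or its decompositions: the
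only structure theorem our upper bound needs is the bound on neighborhood
complexity from~\cite{DMMPT}.

In the parallel setting, depth independent of $n$ was known for bounded
degree~\cite{BST} and for bounded tree-depth~\cite{BT,CF}. Pilipczuk, Siebertz,
and Toru\'nczyk~\cite{PSTcirc} obtained depth $f(\phi)+O(\log n)$ for classes
of effectively bounded expansion. We know of no earlier algorithm with
fixed-parameter work and polylogarithmic depth for nowhere dense classes. Some
dependence of the depth on $\phi$ is necessary: by Chen and Flum~\cite{CF}, a
subgraph-closed class admits model checking in $\pAC^0$ only if it has bounded
tree-depth.

Several of our ingredients have precursors. Restricting quantifiers to
representatives is the approach of~\cite{GGK,DMS}. Alternately sampling vertices
and contracting twins is how Dreier and Kuske~\cite{DK} compute Welzl orders.
Types over a decreasing chain of sets also appear in~\cite{DMPT}, and our tree
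of marked classes resembles a signed tree model~\cite{BDSZ}. Our type bound was
proved for nowhere dense classes in~\cite{PSTtypes}. For monadically dependent
classes, a polynomial bound is a main tool of~\cite{DMT26}; we use that bound
and sharpen it for single elements.

\subparagraph*{Organization of This Paper.}
Section~\ref{sec:classes} fixes the circuit model and the classes of inputs.
Section~\ref{sec:tools} presents the three tools, and Section~\ref{sec:mc}
derives the main theorem and its consequences. The main text contains sketches
of the central arguments. Complete proofs are in the appendix.

\section{Classes of Circuits and Classes of Structures}
\label{sec:classes}

Circuits consist of negations and of conjunctions and disjunctions of unbounded
fan-in. The class $\pAC^{0\uparrow}$ of~\cite{BST} contains the problems decided
by uniform families of depth $f(k)$ and size $f(k)\cdot n^c$, where $k$ is the
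parameter and $f$ is computable. As in~\cite{PSTcirc}, \emph{uniform} means that
the wiring can be queried in time $f(k)+O(\log n)$, and membership of the input
in a class of structures is a promise.

A \emph{structure} has finitely many unary and binary relations, given as
tables, on the universe $V=\{0,\dots,n-1\}$. We describe circuits as sequences
of \emph{steps}. A step defines a new relation on $V$ from earlier ones by a
first-order formula that may use $+$ and $\times$ and whose length is bounded by
an absolute constant. A sequence of $s$ steps yields uniform circuits of depth
$O(s)$ and size $s\cdot n^{O(1)}$~\cite{BIS}. Numbers of size $n^{O(1)}$ are
coded as tuples. Note that one step can pick the least object with a given
property, and that a subroutine can be run for all values of boundedly many
indices at once.

The \emph{link} $\lk(u,v)$ is the set of those formulas $x=y$, $R(x,y)$, and
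$R(y,x)$, for binary symbols $R$, that hold for $(u,v)$. The \emph{rank-$q$
type} of a tuple over $U\subseteq V$ is the set of formulas of quantifier rank
at most $q$ with parameters from $U$ that it satisfies. For $q=0$ we speak of
the \emph{atomic type}. A \emph{coloring} of a structure is an expansion by
unary relations. For a binary relation $F$ we write $F(v)=\{w\mid (v,w)\in F\}$.
For a set or tuple $X$, we let $F(X)$ be the union of the sets $F(v)$ over its
elements. The \emph{degree} of $F$ is $\max_v|F(v)|$.

\begin{definition}
A class $\cC$ of structures over a common signature is \emph{monadically
dependent} if for every formula $\psi(\bar x;\bar y)$, possibly with additional
unary symbols, the set systems
$\{\{\bar b\mid\psi(\bar a;\bar b)\}\mid\bar a\}$ have bounded VC-dimension over
all colorings of members of $\cC$.
\end{definition}

Equivalently, no formula $\psi(x,y)$ produces all graphs as induced subgraphs of
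the graphs it defines in colorings of members of $\cC$; see~\cite{BS,DMT24}.
The property is inherited by colorings with a fixed number of relations, and by
graphs defined in them by a fixed formula. We use the Sauer--Shelah lemma, by
which a set system of VC-dimension $d$ on $m$ points has at most $(m+1)^d$ sets,
and the following theorem.

\begin{fact}[{Dreier, M\"ahlmann, McCarty, Pilipczuk, Toru\'nczyk
\cite[Theorem~2]{DMMPT}}]\label{fact:nc}
For every monadically dependent class of graphs and every $\varepsilon>0$ there
is a constant $\gamma$ such that, for every graph in the class and every
non-empty vertex set $U$, the neighborhoods of the vertices have at most
$\gamma|U|^{1+\varepsilon}$ distinct intersections with $U$.
\end{fact}

Suppose that a construction produces a relation for each member of $\cC$,
possibly depending on further choices. We call the relation \emph{definable} if
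a single formula, \emph{without} order or arithmetic, always defines it in a
suitable coloring. A partition is definable if its equivalence relation is. The
coloring itself is arbitrary, so an algorithm may use arithmetic to choose
boundedly many \emph{sets} without losing definability. We write $a\lesssim b$
if $a\le\lambda(n)\cdot b$ for a function $\lambda(n)=n^{o(1)}$ that depends
only on $\cC$ and on the formulas and ranks involved.

\section{Technical Tools}
\label{sec:tools}

Let $k\ge2$ bound the length of the sentence to be checked and the number of
its relation symbols. Our algorithms use the numbers
\[
  t=3k(4k+28)^k \qquad\text{and}\qquad N=\lfloor n^{1/t}\rfloor .
\]
We assume $N\ge10^4t$, since otherwise the circuits will decline to answer. In
$O(t)$ steps we can test this and compute $N,N^2,\dots,N^t$. Note that
$N^t\le n<N^{2t}$.

\subsection{Sampling in Bounded Parallel Time}

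As in the color coding of~\cite{BST}, we try all members of a small family of
hash functions in parallel. We need to hit sets of size $n^{\Omega(1)}$, and one
hash function may miss some of them. It can, however, reduce their number by a
factor of $N$, so $O(t)$ repetitions suffice.

\begin{restatable}{lemma}{lemSampling}\label{lem:sampling}\leavevmode
\begin{enumerate}
\item Given $A\subseteq V$ or $A\subseteq V^2$, one can compute in $O(1)$ steps
  an integer $\est(A)$ with $\est(A)\le|A|\le18\est(A)$.
\item Given $U\subseteq V$, an integer $1\le d\le n$, and sets $A_i\subseteq U$
  for $i\in V^2$, one can compute in $O(t)$ steps a set $T\subseteq U$ with
  $|T|\le N|U|/d$ that meets every $A_i$ with $|A_i|\ge dN^3$.
\item Given a reflexive relation $F$ of degree at most $M\le\sqrt n$, one can
  compute in $O(1)$ steps a function $g$ with
  $F(v)=\{g(v,i)\mid 0\le i<M^2\}$ for all $v$.
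\end{enumerate}
\end{restatable}

\subsection{Counting Types}

The exponent in the next theorem does not depend on the rank $q$. This is
essential, because we will apply the theorem to formulas whose rank grows
with~$t$.

\begin{restatable}{theorem}{thmTypes}\label{thm:types}
Let $\cC$ be monadically dependent and $q\in\mathbb N$. For every member of
$\cC$ and every $U\subseteq V$, the number of rank-$q$ types of elements over
$U$ is $\lesssim|U|+1$.
\end{restatable}

\begin{proof}[Sketch of Proof]
We build a chain of $2^q+1$ definable partitions, each with $\lesssim|U|+1$
parts, such that every element has a constant link to all but $n^{o(1)}$ parts.
Around a part $Y$ of the finest partition we then grow layers, each interacting
with the outside of the next in only $n^{o(1)}$ ways. An
Ehrenfeucht--Fra\"iss\'e argument shows that, within $Y$, types over $U$ are
determined by types over a set of size $n^{o(1)}$. For such a set a polynomial
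bound is good enough.
\end{proof}

\subsection{Finding Representatives}

Let $F$ be a reflexive binary relation. A formula in prenex form is
\emph{$F$-guarded} if each quantifier ranges only over $F(\bar x)$, where
$\bar x$ lists the free and the previously quantified variables. The matching
notion of equivalence is the following.

\begin{definition}
Let $X\subseteq V$. We write $\bar b\approx^0_X\bar b'$ if the tuples have the
same atomic type over $X$. We write $\bar b\approx^{\ell+1}_X\bar b'$ if for
every $e\in F(\bar b)$ there is an $e'\in F(\bar b')$ with
$\bar be\approx^\ell_X\bar b'e'$, and vice versa. For single elements,
$\approx_X$ stands for $\approx^k_X$.
\end{definition}

Thus $b\approx_Xb'$ says that Duplicator wins the $k$-round game in which each
new element must be an $F$-successor of an earlier element on its own side.
These relations are equivalence relations. They become coarser when $X$ shrinks
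and, by induction on $\ell$, when $\ell$ decreases.

\begin{restatable}{lemma}{lemGuarded}\label{lem:guarded}\leavevmode
\begin{enumerate}
\item Let $\chi$ be $F$-guarded with $\ell$ quantifiers. If
  $F^\ell(\bar a)\subseteq X$ and $\bar b\approx^\ell_X\bar b'$, then
  $\chi(\bar a,\bar b)\Leftrightarrow\chi(\bar a,\bar b')$.
\item Let $F$ have degree at most $M$, where $N\le M$ and $M^{3k}\le n$. Given
  $X$, the relation $\approx_X$ can be computed in $k^{O(1)}$ steps. So can the
  set defined by an $F$-guarded formula with one free variable, at most $k$
  quantifiers, and a quantifier-free part of length at most $k$.
\end{enumerate}
\end{restatable}

The next theorem finds representatives of the $\approx_X$-classes for all small
sets $X$ simultaneously, although there are far too many such sets to enumerate.

\begin{restatable}{theorem}{thmReps}\label{thm:reps}
Let $F$ be reflexive of degree at most $M$, where
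$N\le M\le N^{(4k+28)^{k-1}}$, and let $K=M^kN^7$. There is an algorithm with
$t^{O(1)}$ steps that either declines or computes a relation $H$ of degree at
most $N^2K^3$ with the following property:
\begin{quote}
For every non-empty $X\subseteq V$ with $|X|\le kM^k$ and every $b\in V$ there
is a $b'\in H(X)$ with $b\approx_Xb'$.
\end{quote}
If the input ranges over a monadically dependent class and $F$ is definable,
then $H$ is definable, and the algorithm does not decline when $n$ is
sufficiently large.
\end{restatable}

\begin{proof}[Sketch of Proof]
We compute sets $V=S_0\supseteq S_1\supseteq\dots\supseteq S_{2t}$ such that
each element of $S_j$ has a proxy in $S_{j+1}$ from which fewer than $K$ classes
of $\approx_{S_j}$ can tell it apart. Theorem~\ref{thm:types} guarantees that
the sets shrink by a factor of $N$ until they are small. The classes of the
relations $\approx_{S_j}$ form a forest of bounded depth. Each element $x$ marks
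the few classes that tell $x$ from its iterated proxies. Siblings that no
element of $X$ has marked are equivalent over $X$, so it suffices to put a few
children of each marked class into $H(x)$.
\end{proof}

\section{Fast Parallel Model Checking}
\label{sec:mc}

\subparagraph*{The Meta-Theorem.}
We can now state our main result.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
There is a constant $c$ such that for every first-order sentence $\phi$ of
length $k\ge2$ there are uniform circuits $C_{n,\phi}$ of depth $k^{O(k)}$ and
size $k^{O(k)}n^c$ with the following properties.
\begin{enumerate}
\item On every structure with $n$ elements, $C_{n,\phi}$ either declines or
  correctly decides whether $\phi$ holds.
\item For every monadically dependent class $\cC$ there is an $n_0(\cC,\phi)$
  such that $C_{n,\phi}$ does not decline on members of $\cC$ with
  $n\ge n_0(\cC,\phi)$ elements.
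\end{enumerate}
\end{restatable}

\begin{proof}[Sketch of Proof]
Suppose that the inner quantifiers of $\phi$ can be guarded by $F$. By
Lemma~\ref{lem:guarded}, the next quantifier only needs one element from each
class of $\approx_X$, where $X$ is the set reachable in $k$ steps of $F$ from
the elements chosen before it. Theorem~\ref{thm:reps} provides such elements,
and we add them to $F$. This raises the degree of $F$ to a fixed power, which
the choice of $t$ allows us to do $k$ times.
\end{proof}

Call $\cC$ \emph{effective} if from $q$, $s$, and a rational $\varepsilon>0$ one
can compute a size beyond which every coloring of a member of $\cC$ by $s$
relations realizes at most $n^\varepsilon(|U|+1)$ rank-$q$ types of elements
over each set $U$. By Theorem~\ref{thm:types} such a size exists for every
monadically dependent class, so only its computability is at issue.

\begin{restatable}{corollary}{corPara}\label{cor:para}\leavevmode
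\begin{enumerate}
\item On every monadically dependent class, first-order model checking has
  circuits of depth $|\phi|^{O(|\phi|)}$ and size $f(\phi)\cdot n^c$ for some
  function $f$. If the class is effective, the problem lies in
  $\pAC^{0\uparrow}$.
\item Every class whose Gaifman graphs have effectively bounded expansion is
  effective. Moreover, model checking parameterized by $\phi$ and the maximum
  degree lies in $\pAC^{0\uparrow}$, with depth independent of the degree.
\end{enumerate}
\end{restatable}

The second item removes the $\log n$ term from the theorem of~\cite{PSTcirc}
and contains the meta-theorem of~\cite{BST}.

\subparagraph*{The Limit of the Meta-Theorem.}
A graph class is \emph{hereditary} if it is closed under induced subgraphs.

\begin{restatable}{theorem}{thmDichotomy}\label{thm:dichotomy}
For a hereditary class $\cC$ of graphs the following are equivalent.
\begin{enumerate}
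\item $\cC$ is monadically dependent.
\item There is a $v$ such that, on colorings of members of $\cC$, every
  first-order sentence is equivalent to one that has at most $v$ variables and
  may use built-in $+$ and $\times$.
\item There is a $c$ such that, on colorings of members of $\cC$, every
  first-order sentence is decided by a (not necessarily uniform) family of
  circuits of bounded depth and size $O(n^c)$.
\end{enumerate}
\end{restatable}

\subparagraph*{Natural Problems.}
The embedding theorems of~\cite{BST} allow arbitrary host graphs, but need
patterns of bounded tree-width. By Corollary~\ref{cor:para}, on hosts from a
monadically dependent class \emph{every} pattern can be detected, as a subgraph
or as an induced subgraph, with fixed-parameter work and in time depending only
on the pattern. The same holds for independent sets and dominating sets of a
given size, and for cutting off exactly $\ell$ vertices by deleting at most $s$
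others, with parameter $\ell+s$. Each of these problems is expressed by a
sentence that depends only on the parameter, and each is $\mathrm W[1]$-hard on
general graphs.

\section{Conclusion}

On hereditary classes of graphs with vertex colors, monadic dependence is
exactly the condition under which first-order properties can be decided in
bounded parallel time with a fixed polynomial amount of work. We have not tried
to optimize the exponent $c$, and we do not know whether the depth $k^{O(k)}$
can be made polynomial in $k$. Our proof also relies on the relations being
binary. Monadically dependent classes of higher arity remain to be studied.

\appendix
\section{Technical Appendix: Proofs}

Each result is restated before it is proved.

\lemSampling*

\begin{proof}
Identify $V^2$ with the numbers below $n^2$, and let $p$ be the least prime with
$p\ge6n^2$. A \emph{seed} is a pair $(\alpha,\beta)\in\mathbb Z_p^2$. For
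$1\le d\le6n^2$ it determines the sample
\[
  R_d=\{x<n^2\mid(\alpha x+\beta)\bmod p<\lceil p/d\rceil\}.
\]
For a random seed, the events $x\in R_d$ are pairwise independent and have a
common probability in $[1/d,2/d]$. Using Chebyshev's inequality, we get for
non-empty $A$
\begin{equation}\label{eq:sample}
  \mathbb E\,|R_d\cap A|\le2|A|/d
  \qquad\text{and}\qquad
  \Pr[R_d\cap A=\emptyset]\le d/|A|.
\end{equation}

(1) By Ajtai's theorem~\cite{Ajtai}, a fixed first-order formula with arithmetic
accepts all bit strings with at least two thirds ones and rejects all with at
most one third ones. For each $1\le m\le n^2$, apply it to the string that
records for each seed whether $R_{6m}$ meets $A$. By~\eqref{eq:sample}, it
rejects if $|A|\le m$ and accepts if $|A|\ge18m$. Let $\est(A)$ be the least $m$
for which it rejects, and let $\est(\emptyset)=0$.

(2) Start with $I=\{i\mid\est(A_i)\ge dN^2\}$. This set contains all $i$ with
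$|A_i|\ge dN^3$, and only indices with $|A_i|\ge dN^2$. For a seed, let $J$ be
the set of those $i\in I$ for which $R_d$ misses $A_i$. By~\eqref{eq:sample} and
Markov's inequality, some seed satisfies both $|J|\le3|I|/N^2$ and
$|R_d\cap U|\le6|U|/d$. This seed also satisfies
\[
  \est(J)\le54\est(I)/N^2 \qquad\text{and}\qquad
  \est(R_d\cap U)\le108\est(U)/d.
\]
Pick the least seed that satisfies these two inequalities. For it we have
$|J|\le972|I|/N^2\le|I|/N$ and $|R_d\cap U|\le1944|U|/d$. Add $R_d\cap U$ to $T$
and replace $I$ by $J$. Since $n^2<N^{4t}$, the set $I$ is empty after $4t$
repetitions, and then $|T|\le7776\,t|U|/d\le N|U|/d$.

(3) For a random seed with $\alpha\ne0$, the map
$x\mapsto((\alpha x+\beta)\bmod p)\bmod M^2$ identifies two given elements with
probability at most $1/M^2$~\cite{CW}. So for each $v$ some seed makes it
injective on $F(v)$. Pick the least one. Let $g(v,i)$ be the element of $F(v)$
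that is mapped to $i$, or $v$ if there is none.
\end{proof}

We prepare the proof of Theorem~\ref{thm:types} with three lemmas. In the first
two, structures range over a monadically dependent class. An element $v$
\emph{crosses} a set if $\lk(v,\cdot)$ is not constant on it.

\begin{lemma}\label{lem:rules}
Let $R$ be a definable binary relation, let $\cP$ and $\cP'$ be definable
partitions, and let $U\subseteq V$.
\begin{enumerate}
\item The number of sets $R(v)\cap U$ is $\lesssim|U|+1$.
\item The common refinement of $\cP$ and $\cP'$ has $\lesssim|\cP|+|\cP'|$
  parts.
\item Let $\cP^+$ be the refinement of $\cP$ that also records, for an element
  $v$ and every $C\in\cP$, the set $\{\lk(v,x)\mid x\in C\}$. Then $\cP^+$ is
  definable and $|\cP^+|\lesssim|\cP|$.
\item There is a definable refinement $\cP^*$ of $\cP$ with
  $|\cP^*|\lesssim|\cP|$ such that every element crosses $\lesssim1$ of its
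  parts.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Fact~\ref{fact:nc} to the definable graph that joins $v\notin U$ to
$u\in U$ when $u\in R(v)$. The elements of $U$ contribute at most $|U|$ further
sets.

(2) Let $T$ contain one element of each part of the common refinement. Choose
$U_1\subseteq T$ with one element from each part of $\cP$. Choose
$U_2\subseteq T\setminus U_1$ with one element from each part of $\cP'$ that
meets $T\setminus U_1$. Relate $v$ to the element of $U_1$ in its $\cP$-part and
to the element of $U_2$ in its $\cP'$-part. This relation is definable, and
distinct elements of $T\setminus U_1$ are related to distinct subsets of
$U_1\cup U_2$. Now apply~(1).

(3) Definability is clear. For each of the boundedly many links, apply (1) to
the relation ``$v$ has this link to some element of the part of $u$,'' with $u$
ranging over one element of each part. Combine the resulting partitions and
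$\cP$ using~(2).

(4) For $S\subseteq V$, let $\cP[S]$ be the refinement of $\cP$ according to the
links to the elements of $S$. By (1) and (2) there is a $\lambda=n^{o(1)}$ with
$|\cP[S]|\le\lambda(|\cP|+|S|)$ for all $S$. Start with $S=\emptyset$. As long
as some element crosses at least $2\lambda$ parts of $\cP[S]$, add it to $S$.
Each addition increases the number of parts by at least $2\lambda$. Hence
$2\lambda|S|\le\lambda(|\cP|+|S|)$ throughout, that is, $|S|\le|\cP|$. Let
$\cP^*$ be the final $\cP[S]$.
\end{proof}

The next lemma is the type bound of~\cite{DMT26}. We include a proof since we
need it for colored binary structures.

\begin{lemma}\label{lem:poly}
For all $q$ and $m$ there is a $d$ such that $m$-tuples have at most
$(|W|+2)^d$ rank-$q$ types over any set $W$.
\end{lemma}

\begin{proof}
We use induction on $q$, for all $m$ at once. For $q=0$, apply the Sauer--Shelah
lemma to each atomic formula. For the step, note that equality of rank-$q$ types
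of $(m+1)$-tuples over $W$ is expressed by a fixed formula $\eta$ with a unary
symbol for $W$, which describes the Ehrenfeucht--Fra\"iss\'e game. Let $D$
contain one $(m+1)$-tuple of each rank-$q$ type. The rank-$(q+1)$ type of
$\bar a$ is determined by the set
$\{\bar e\in D\mid\exists y\,\eta(\bar ay,\bar e)\}$. By monadic dependence and
the Sauer--Shelah lemma, the number of these sets is polynomial in $|D|$.
\end{proof}

The third lemma is a locality argument that holds in every structure.

\begin{lemma}\label{lem:layers}
Let $r=2^q$, let $B_0\subseteq\dots\subseteq B_r\subseteq V$, and let
$U,W\subseteq V$ with $U\cap B_r\subseteq W$. Suppose that for each $i<r$, any
two elements of $B_i$ with the same links to $W$ have the same links to
$V\setminus B_{i+1}$. If $b,b'\in B_0$ have the same rank-$q$ type over $W$ in
the coloring by $B_0,\dots,B_r$, then they have the same rank-$q$ type over $U$
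in the original structure.
\end{lemma}

\begin{proof}
We give a strategy for Duplicator in the $q$-round game from $(b,b')$ with the
elements of $U$ as constants. She declares each played pair \emph{inner} or
\emph{outer}, with $(b,b')$ being inner. When $\ell$ rounds remain, she
maintains an index $i$ with $i+2^\ell\le r$ such that:
\begin{itemize}
\item the two inner tuples lie in $B_i$ and have the same rank-$\ell$ type over
  $W$ in the coloring;
\item each outer pair consists of the same element twice, and this element lies
  outside $B_{i+2^\ell}$.
\end{itemize}
Initially $i=0$. If Spoiler plays in $B_{i+2^{\ell-1}}$, the pair is inner.
Duplicator answers so as to preserve the type of rank $\ell-1$, which keeps her
answer in the same set, and she increases $i$ by $2^{\ell-1}$. Otherwise the
pair is outer, and she copies his move and keeps $i$. Both cases preserve the
invariant.

At the end, the inner tuples lie in $B_i$ and have the same atomic type over
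$W$. The outer elements and the elements of $U\setminus W$ lie outside
$B_{i+1}$. By hypothesis, paired inner elements have the same links to all of
them, so Duplicator wins.
\end{proof}

\thmTypes*

\begin{proof}
Let $r=2^q$ and let $\cP$ be the partition according to the links to $U$. Put
$\cP_0=\cP^*$ and $\cP_{i+1}=(\cP_i^+)^*$ for $i<r$. By Lemma~\ref{lem:rules},
these partitions are definable and have $\lesssim|U|+1$ parts, and every element
crosses $\lesssim1$ parts of each. Since links record equality, the elements of
$U$ form singleton parts. It suffices to show that the elements of a part
$Y\in\cP_r$ have $\lesssim1$ types over $U$.

Let $B_0=Y$. Let $B_{i+1}$ be the union of those parts of $\cP_{r-i-1}$ that
meet $B_i$ or are crossed by an element of $B_i$. Elements in the same part of
$\cP_{r-i}$ cross the same parts of $\cP_{r-i-1}$, because $\cP_{r-i}$ refines
$\cP_{r-i-1}^+$. By induction, $B_i$ is therefore a union of $\lesssim1$ parts
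of $\cP_{r-i}$. In particular, $|U\cap B_r|\lesssim1$.

Let $z\in B_i$ and $x\notin B_{i+1}$. Then $z$ does not cross the
$\cP_{r-i-1}$-part of $x$. Hence $\lk(z,x)$ is the only link that $z$ has to
this part, and it is determined by $x$ and the $\cP_{r-i}$-part of $z$. So the
elements $z\in B_i$ induce only $\lesssim1$ different maps $\lk(z,\cdot)$ on
$V\setminus B_{i+1}$. For each $i<r$ and each two of these maps, pick a point at
which they differ. Let $W$ consist of the picked points and of $U\cap B_r$.

Then $|W|\lesssim1$, and the hypotheses of Lemma~\ref{lem:layers} hold. Apply
Lemma~\ref{lem:poly} to the class of all colorings by $r+1$ relations. It shows
that the elements of $Y$ have at most $(|W|+2)^d\lesssim1$ rank-$q$ types over
$W$ in the coloring by the $B_i$. By Lemma~\ref{lem:layers}, they have at most
as many over~$U$.
\end{proof}

\lemGuarded*

\begin{proof}
(1) We use induction on $\ell$. For $\ell=0$, the tuple $\bar a$ lies in $X$ and
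the claim is immediate. For $\ell>0$ we may assume, by negation and symmetry,
that $\chi$ starts with an existential quantifier and that
$\chi(\bar a,\bar b)$ holds with a witness $e\in F(\bar a)\cup F(\bar b)$. If
$e\in F(\bar a)$, then $F^{\ell-1}(\bar ae)\subseteq X$ and
$\bar b\approx^{\ell-1}_X\bar b'$. By induction, $e$ is also a witness for
$\chi(\bar a,\bar b')$. If $e\in F(\bar b)$, choose $e'\in F(\bar b')$ with
$\bar be\approx^{\ell-1}_X\bar b'e'$. By induction, $e'$ is a witness.

(2) With the function $g$ from Lemma~\ref{lem:sampling}, a move is described by
the position of an earlier element and a number below $M^2$. This gives at most
$kM^2\le M^3$ possibilities. A sequence of at most $k$ moves is therefore coded
by one number below $M^{3k}\le n$. For each $j\le k$, we tabulate the $j$th
element of the tuple that a code reaches from a starting element. We also
tabulate which pairs of elements have the same links to $X$.

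A position of the game is given by two starting elements and two codes. The
relation $\approx^0_X$ on the final positions is a conjunction of $k^{O(1)}$
table look-ups, and $k$ further steps follow the recursive definition back to
the starting positions. A guarded formula is evaluated in the same way, with one
starting element and one code.
\end{proof}

\thmReps*

\begin{proof}
Let $Z=F^k$, which has degree at most $M^k$. In the game for $b\approx_Xb'$, all
elements played lie in $Z(b)$ or $Z(b')$, respectively, and Spoiler can force
any given element of these sets to be played. Say that $b$ \emph{separates} $x$
from $x'$ if $\lk(z,x)\ne\lk(z,x')$ for some $z\in Z(b)$. For fixed $b$, not
being separated is an equivalence relation. We need two observations about
elements with $b\approx_Sb'$.
\begin{enumerate}
\item[(a)] For $s,s'\in S$, the element $b$ separates $s$ from $s'$ if, and only
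  if, $b'$ does. Indeed, let Spoiler play a witness $z$. Duplicator's answer has
  the same links to $S$.
\item[(b)] Suppose that for each $x\in X$ there is an $s\in S$ such that neither
  $b$ nor $b'$ separates $x$ from $s$. Then $b\approx_Xb'$. Indeed, let
  Duplicator use her strategy for $S$. Each played pair $(z,z')$ satisfies
  $\lk(z,x)=\lk(z,s)=\lk(z',s)=\lk(z',x)$.
\end{enumerate}

\emph{The hierarchy.} Let $L=2t$ and $d=M^kN^4$, so that $K=dN^3$. Start with
$S_0=V$. Given $S_j$, call the classes of $\approx_{S_j}$ the \emph{classes of
level $j$}. The least element of a class is its \emph{leader}, and $Y_j$ is the
set of leaders of level $j$. For $j<L$ and $s,s'\in S_j$ let
\[
  D_j(s,s')=\{y\in Y_j\mid y\text{ separates }s\text{ from }s'\}.
\]
By Lemma~\ref{lem:sampling}, we can compute a set $T_j\subseteq Y_j$ with
$|T_j|\le N|Y_j|/d$ that meets each of these sets that has size at least $K$.
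Group the elements of $S_j$ according to their links to $Z(T_j)$. Let $S_{j+1}$
contain the least element of each group, and let $\rho_j\colon S_j\to S_{j+1}$
map each element to the least element of its group.

No element of $T_j$ separates $s$ from $\rho_j(s)$, so
$|D_j(s,\rho_j(s))|<K$. Together with (a), this gives for all $s\in S_j$:
\begin{quote}
($*$) The elements that separate $s$ from $\rho_j(s)$ form a union of fewer than
$K$ classes of level~$j$.
\end{quote}
The algorithm declines if $\est(Y_L)>N^2$. Otherwise $|Y_L|\le18N^2\le K$.

The classes of level $0$ are singletons. Since $S_{j+1}\subseteq S_j$, each class
of level $j+1$ is a union of classes of level $j$, which we call its
\emph{children}. Define $\pi_j\colon V\to S_j$ by $\pi_0(x)=x$ and
$\pi_{j+1}=\rho_j\circ\pi_j$.

\emph{Marking and selecting.} An element $x$ \emph{marks} a class of level $j<L$
if some member of the class separates $x$ from $\pi_{j+1}(x)$. In addition, $x$
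marks every class of level $L$. An element that separates $x$ from
$\pi_{j+1}(x)$ must separate $\pi_i(x)$ from $\pi_{i+1}(x)$ for some $i\le j$.
By ($*$), and since each class of level $i$ lies in one class of level $j$, the
element $x$ marks at most $LK\le NK$ classes on each level.

For every class of positive level, list the leaders of its children in
increasing order. \emph{Select} the children in the shortest initial segment
whose estimated size is at least $K^2$, or all children if there is no such
segment. Then either all children or at least $K^2$ children are selected, and
in both cases at most $18K^2$.

Let $H(x)$ consist of the elements of the level-$0$ classes marked by $x$ and of
the leaders of the selected children of all classes marked by $x$. Then
\[
  |H(x)|\le NK+L\cdot NK\cdot18K^2\le N^2K^3 .
\]
By Lemmas~\ref{lem:sampling} and~\ref{lem:guarded}, each level takes
$O(t)+k^{O(1)}$ steps, so the total is $t^{O(1)}$.

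\emph{Correctness.} Let $X$ and $b$ be as in the statement. Call a class
\emph{marked} if some element of $X$ marks it. On each level at most
$kM^k\cdot NK<K^2$ classes are marked. Let $j$ be least such that the level-$j$
class $C$ of $b$ is marked. Such a $j$ exists because all classes of level $L$
are marked. If $j=0$, then $b\in H(X)$ and we take $b'=b$.

If $j>0$, the child of $C$ that contains $b$ is unmarked. It follows that some
selected child of $C$ is unmarked: either all children are selected, or more
children are selected than marked. Let $b'$ be the leader of such a child. Then
$b'\in H(X)$, and $b\approx_{S_j}b'$ because both lie in $C$. The classes of $b$
and $b'$ on level $j-1$ are unmarked, so neither element separates any $x\in X$
from $\pi_j(x)\in S_j$. By (b), we get $b\approx_Xb'$.

\emph{Definability.} Suppose that $F$ is definable. For each level, add colors
for $S_j$, $Y_j$, $T_j$, and the set of leaders of the selected classes. The
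number of these colors depends only on $k$. In this coloring, $Z$, separation,
and the relations $\approx_{S_j}$ are defined by fixed formulas. So is $\rho_j$,
since $\rho_j(s)$ is the unique element of $S_{j+1}$ that has the same links to
$Z(T_j)$ as $s$. Hence the maps $\pi_j$, the marking, and $H$ are definable.

\emph{The algorithm does not decline.} Let $F$ be defined by a formula of rank
$q_0$ in a coloring of the input. In that coloring, each class of $\approx_S$ is
defined by a formula of rank at most $k+q_0$ with parameters from $S$, obtained
by unfolding the definition of $\approx_S$. Apply Theorem~\ref{thm:types} with
rank $k+q_0$ to the class of these colorings. Since $N=\lfloor n^{1/t}\rfloor$
and $t$ is fixed, for all sufficiently large $n$ we obtain
\[
  |Y_j|\le N|S_j| \qquad\text{and}\qquad |S_{j+1}|\le N\max\{|Z(T_j)|,1\}.
\]
The first inequality gives
\[
  |Z(T_j)|\le M^k\cdot N|Y_j|/d\le|S_j|/N^2,
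\]
and then the second gives $|S_{j+1}|\le\max\{|S_j|/N,N\}$. As $n<N^L$, we
conclude that $|S_L|\le N$ and $\est(Y_L)\le|Y_L|\le N^2$.
\end{proof}

\thmMain*

\begin{proof}
Decline if $N<10^4t$. Bring $\phi$ into the form $Q_1x_1\dots Q_kx_k\,\psi$ with
$\psi$ quantifier-free, adding dummy quantifiers if necessary. Let
\[
  \phi_i(x_1,\dots,x_i)=Q_{i+1}x_{i+1}\dots Q_kx_k\,\psi .
\]
For $2\le i\le k$, say that a reflexive relation $F$ \emph{serves} $i$ if for
all $\bar a\in V^{i-1}$ and $b\in V$ there is a $b'\in F(\bar a)$ with
$\phi_i(\bar a,b)\Leftrightarrow\phi_i(\bar a,b')$. In this case, restricting
$Q_ix_i$ to $F(x_1,\dots,x_{i-1})$ does not change the meaning of $\phi_{i-1}$.
Every superset of $F$ then serves $i$ as well.

For $i=k,k-1,\dots,1$ we compute a reflexive relation $F_i$ that serves all
indices greater than $i$ and has degree at most
\[
  M_i=N^{(4k+28)^{k-i}} .
\]
Let $F_k$ be equality. Given $F_i$ with $i\ge2$, apply Theorem~\ref{thm:reps} to
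$F=F_i$ and $M=M_i$, and decline if that algorithm declines. Otherwise, with
$Z=F^k$, put
\[
  F_{i-1}(v)=F(v)\cup H(Z(v)).
\]
The degree of $F_{i-1}$ is at most
$M+M^kN^2K^3\le K^4\le M^{4k+28}=M_{i-1}$.

We must show that $F_{i-1}$ serves $i$. Since $F$ serves all larger indices,
$\phi_i$ is equivalent on the input to its $F$-guarded version. Given
$\bar a\in V^{i-1}$ and $b$, let $X=Z(\bar a)$. This set is non-empty and has at
most $kM^k$ elements. So there is a $b'\in H(X)\subseteq F_{i-1}(\bar a)$ with
$b\approx_Xb'$, and hence with $b\approx^{k-i}_Xb'$. Lemma~\ref{lem:guarded}(1)
yields $\phi_i(\bar a,b)\Leftrightarrow\phi_i(\bar a,b')$.

Finally, $\phi_1(x_1)$ is equivalent to its $F_1$-guarded version, and
$M_1^{3k}\le N^t\le n$. By Lemma~\ref{lem:guarded}(2) we can evaluate it for all
$x_1$, and one more step evaluates $Q_1x_1$. Altogether we use
$t^{O(1)}=k^{O(k)}$ steps, whose sequence is computable from $\phi$. This proves
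the bounds on depth and size, as well as the first property.

Now let the input range over a monadically dependent class. Equality is
definable, so by induction and Theorem~\ref{thm:reps} every $F_i$ is definable,
and each of the $k-1$ calls succeeds beyond some input size. Let $n_0$ be the
maximum of these sizes and $(10^4t)^t$.
\end{proof}

\corPara*

\begin{proof}
(1) For $n<n_0(\cC,\phi)$ use the brute-force circuit. It has depth $O(k)$, and
its size is bounded in terms of $n_0$ and $k$. The class enters the proof of
Theorem~\ref{thm:main} only through the type bound, which is applied with a
rank, a number of colors, and an $\varepsilon$ (say $1/(2t)$) that are
computable from $\phi$. So for an effective class a suitable $n_0$ is
computable, and the combined family is uniform.

(2) We follow the idea of~\cite{PSTtypes}. For an ordered graph, let
$\mathrm{WR}_r[v]$ be the set of those $u$ that are the least vertex on some
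path of length at most $r$ from $v$ to $u$. Fix $q$ and let $r=2^q$. Effectively
bounded expansion provides a number $w$, computable from $r$, such that each
Gaifman graph of the class has an order with $|\mathrm{WR}_{2r}[v]|\le w$ for
all $v$~\cite{Zhu}.

Given $U$, let $U'=\bigcup_{u\in U}\mathrm{WR}_r[u]$. Every path of length at
most $r$ from an element $v$ to $U$ has its least vertex in
$\mathrm{WR}_r[v]\cap U'$. If this set is non-empty and $u'$ is its largest
element, then it is contained in $\mathrm{WR}_{2r}[u']$. Hence there is a family
of at most $w|U|+1$ sets $W$, each of size at most $w$, such that for every $v$
one of them meets all paths of length at most $r$ from $v$ to $U$.

Fix such a $W$. Let $B_0$ be the set of those $v\notin W$ for which $W$ meets all
these paths. Let $B_i$ be the set of elements at distance at most $i$ from $B_0$
in the Gaifman graph with $W$ deleted. Then $U\cap B_r=\emptyset$, and all links
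between $B_i$ and $V\setminus(B_{i+1}\cup W)$ are empty. So
Lemma~\ref{lem:layers} applies. It bounds the number of rank-$q$ types over $U$
of the elements of $B_0\cup W$ by a computable function of $q$, $w$, and the
signature, including any colors. Summing over $W$ shows that the class is
effective.

For maximum degree $\delta$ we can take $w=(\delta+1)^{2r}$. Then $n_0$ is
computable from $\phi$ and $\delta$, while the depth depends only on $\phi$.
This also covers relations of higher arity, given as lists of tuples. Add one
element for each tuple, color it by its relation symbol, and join it to its
$i$th entry by an $i$th binary relation. The degree of the resulting structure
is computably bounded in terms of $\delta$ and the signature, and $\phi$
translates to it directly.
\end{proof}

\thmDichotomy*

\begin{proof}
$1\Rightarrow2$. The algorithm of Theorem~\ref{thm:main} is a sequence of
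first-order definitions whose lengths are bounded by an absolute constant.
Substituting them into one another and reusing variable names gives a sentence
with an absolutely bounded number of variables. It is correct for $n\ge n_0$.
Each of the finitely many smaller structures can be described with a bounded
number of variables by means of the built-in order, and we add these cases
explicitly.

$2\Rightarrow3$. A sentence with $v$ variables is evaluated by circuits of
bounded depth that have $O(n^v)$ gates for each subformula.

$3\Rightarrow1$. Suppose that $\cC$ is not monadically dependent. By Dreier,
M\"ahlmann, and Toru\'nczyk~\cite{DMT24}, the class then efficiently interprets
all graphs. We only need the following consequence: there are formulas $\nu(x)$
and $\eta(x,y)$ and a constant $b$ such that every graph with $m\ge2$ vertices
is isomorphic to the graph that $\nu$ and $\eta$ define in some member of $\cC$
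with at most $m^b$ vertices.

Let $G_m\in\cC$ be such a member for the graph obtained from $K_m$ by
subdividing each edge once. It has at most $m^{2b}$ vertices. We encode an
arbitrary graph $J$ on $m$ vertices as a coloring of $G_m$, in which $P$ holds
exactly for the subdivision vertices that correspond to edges of $J$. For
$\kappa\ge2$, the graph $J$ has a clique of size $\kappa$ if, and only if, this
coloring satisfies
\[
  \exists x_1\dots\exists x_\kappa\bigwedge_{i<j}
  \Bigl(\nu(x_i)\wedge\nu(x_j)\wedge x_i\ne x_j\wedge
  \exists z\,\bigl(P(z)\wedge\eta(x_i,z)\wedge\eta(x_j,z)\bigr)\Bigr).
\]
Each input bit of the coloring is a constant or an input bit of $J$. So the
third statement would give, for every $\kappa$, circuits of bounded depth and
size $O(m^{2bc})$ for the $\kappa$-clique problem. Rossman~\cite{Rossman} proved
that circuits of bounded depth for this problem need size $\omega(m^{\kappa/4})$.
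For $\kappa>8bc$ this is a contradiction.
\end{proof}

\end{document}
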